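\documentclass[twoside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[From $H^1$ to $L^2$ by an averaged mollifier]{Characteristic boundary value problems:\\ from $H^1$ to $L^2$ by an averaged mollifier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In connection with free boundary problems of magnetohydrodynamics, Morando, Secchi and Trebeschi proved that an $H^1_{tan}$ a priori estimate for a characteristic boundary value problem, if stable under lower order perturbations, implies an $L^2$ estimate. We give a short proof of their theorem. We lower the order with a positive mollifier integrated over its scale. This operator and its boundary counterpart are exactly invertible, and the commutator with the normal derivative comes from the chain rule.
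\end{abstract}

\maketitle

\section{Introduction and main results}\label{int}

Linearizing a free boundary problem of ideal magnetohydrodynamics (MHD) typically produces a first order system with characteristic boundary, coupled to an unknown front. The classical theory of Kreiss \cite{Kreiss} and Sakamoto \cite{Sakamoto}, which Majda \cite{Majda} extended to shock fronts, rests on a spectral condition that is hard to analyze in MHD. The energy method is used instead, as in \cite{Trakhinin,ST}, and it gives estimates in the conormal space $H^1_{tan}$. Existence proofs by duality, however, call for estimates at the $L^2$ level or below; see \cite{Coulombel}. Morando, Secchi and Trebeschi \cite{MST} showed how to pass from the first kind of estimate to the second. The purpose of this paper is to simplify their proof.

Let $n\ge2$, $x=(x_1,x')$ and $\R^n_+=\{x_1>0\}$. Denote by $C^\infty_{(0)}(\R^n_+)$ the restrictions to $\R^n_+$ of functions in $C^\infty_0(\R^n)$, and put
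\[
\BB^+_\delta=\{0\le x_1<\delta,\ |x'|<\delta\},\qquad \BB^+=\BB^+_1,\qquad \cB(0;\delta)=\{|x'|<\delta\}.
\]
The unknowns are $u:\R^n_+\to\R^N$ and $\psi:\R^{n-1}\to\R$. Given $1\le s\le r<N$, write $u^I=(u_1,\dots,u_r)$ and $u^{I,s}=(u_1,\dots,u_s)$. The problem, which depends on a parameter $\gamma\ge1$, is
\begin{subequations}\label{bvp}
\begin{align}
(\cL_\gamma+\rho_\sharp)u&=F&&\text{in }\R^n_+,\label{bvp1}\\
(b_\gamma+b_\sharp)\psi+(\cM^s_\gamma+\ell_\sharp)u^{I,s}+M^Iu^I&=g&&\text{on }\{x_1=0\},\label{bvp2}
\end{align}
\end{subequations}
where
\begin{gather*}
\cL_\gamma=\gamma I_N+\sum_{j=1}^nA_j\partial_j+B,\\
b_\gamma=\gamma b_0+\sum_{j=2}^nb_j\partial_j+\beta,\qquad
\cM^s_\gamma=\gamma M^s_0+\sum_{j=2}^nM^s_j\partial_j .
\end{gather*}
Here $A_j,B\in C^\infty_{(0)}(\R^n_+)$ are real $N\times N$ matrices. The boundary coefficients are real and belong to $C^\infty_0(\R^{n-1})$; the sizes are $d\times1$ for $b_j$ and $\beta$, $d\times s$ for $M^s_j$, and $d\times r$ for $M^I$. (The restriction $d\le r+1$ of \cite{MST} will not be needed.) The boundary is characteristic of constant multiplicity: if $A_1^{I,I}$ is the upper left $r\times r$ block of $A_1$ and $A:=\diag(A_1^{I,I},0)$, then
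\begin{equation}\label{char}
A_1=A\ \text{ on }\{x_1=0\},\qquad A_1^{I,I}\text{ is invertible on }\BB^+ .
\end{equation}
The perturbations $\rho_\sharp$, $b_\sharp$, $\ell_\sharp$ are pseudo-differential operators with symbols in the class $\Gamma^0$ of Section \ref{tt}, of sizes $N\times N$, $d\times1$ and $d\times s$. The first is conormal, and the other two act on the boundary.\footnote{Symbols may be complex valued. The hypotheses in \cite{MST} are worded with real matrix spaces as ranges, but they are applied there to commutators, such as $[b'_{-1},b_\gamma]\lambda^{1,\gamma}(D')$, whose symbols are not real in general. We use them in that same sense. One may also admit, in both hypothesis and conclusion, only operators that map real functions to real functions, since all our constructions preserve this property.}

We write $\|\cdot\|_\mu$ for the norm of $H^\mu_{tan,\gamma}(\R^n_+)$ and $|\cdot|_\mu$ for that of $H^\mu_\gamma(\R^{n-1})$ (see Section \ref{fs}); for $\mu=0$ they are the $L^2$ norms. Inside $|\cdot|_\mu$, a function on $\R^n_+$ stands for its trace. Set
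\[
\cN_\mu(u,\psi):=\gamma\big(\|u\|_\mu^2+|u^I|^2_{\mu-1/2}\big)+\gamma^2|\psi|_\mu^2 .
\]
A pair $(u,\psi)\in C^\infty_{(0)}(\R^n_+)\times C^\infty_0(\R^{n-1})$ is called \emph{$\delta$-admissible} if $u$ has compact support in $\BB^+_\delta$ and $\psi$ has compact support in $\cB(0;\delta)$. For such a pair, $F$ and $g$ are defined by \eqref{bvp}. The two alternative hypotheses of \cite{MST} are as follows.

\begin{itemize}
\item[$(H)_1$.] \textbf{With interior loss.} For all $\rho_\sharp,b_\sharp,\ell_\sharp$ there are $C_0>0$ and $\gamma_0\ge1$ such that, for $\gamma\ge\gamma_0$, every $1$-admissible pair satisfies
\begin{equation}\label{H1}
\cN_1(u,\psi)\le C_0\Big(\frac1{\gamma^3}\|F\|_2^2+\frac1\gamma|g|^2_{3/2}\Big).
\end{equation}
\item[$(H)_2$.] \textbf{Without interior loss.} For $\rho_\sharp=0$ and all $b_\sharp,\ell_\sharp$ there are $C_0>0$ and $\gamma_0\ge1$ such that, for $\gamma\ge\gamma_0$, every $1$-admissible pair satisfies
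\begin{equation}\label{H2}
\cN_1(u,\psi)\le \frac{C_0}\gamma\Big(\|F\|_1^2+|g|^2_{3/2}\Big).
\end{equation}
\end{itemize}
In both cases $C_0$ and $\gamma_0$ depend only on the coefficients and on finitely many seminorms of the symbols of the perturbations.

\begin{theorem}[{\cite[Theorem 1]{MST}}]\label{main}
Assume \eqref{char} and let $0<\delta_0<1$.
\begin{itemize}
\item[1.] Under $(H)_1$, for all $\rho_\sharp,b_\sharp,\ell_\sharp$ there are $\breve C_0>0$ and $\breve\gamma_0\ge1$ such that, for $\gamma\ge\breve\gamma_0$, every $\delta_0$-admissible pair satisfies
\begin{equation}\label{L1}
\cN_0(u,\psi)\le \breve C_0\Big(\frac1{\gamma^3}\|F\|_1^2+\frac1\gamma|g|^2_{1/2}\Big).
\end{equation}
\item[2.] Under $(H)_2$, for $\rho_\sharp=0$ and all $b_\sharp,\ell_\sharp$ there are $\breve C_0>0$ and $\breve\gamma_0\ge1$ such that, for $\gamma\ge\breve\gamma_0$, every $\delta_0$-admissible pair satisfies
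\begin{equation}\label{L2}
\cN_0(u,\psi)\le \frac{\breve C_0}\gamma\Big(\|F\|_0^2+|g|^2_{1/2}\Big).
\end{equation}
\end{itemize}
The constants depend only on $\delta_0$, the coefficients, and finitely many seminorms of the symbols of the perturbations.
\end{theorem}

We keep the scheme of \cite{MST}, which goes back to Morando and Secchi \cite{MS}: apply an operator of order $-1$, eliminate $\partial_1u^I$ by means of the equation, and treat the commutators as new lower order terms. In \cite{MST} that operator is a Bessel potential with truncated kernel. The truncation leaves smoothing remainders, which have to be estimated and carried through the argument. The boundary symbol is then computed and expanded, and a separate kernel analysis identifies the commutator with $A_1^{I,I}\partial_1$.

Our contribution is a choice of operator that makes these steps unnecessary. We take $K=\int_0^{1/\gamma}J_t\,dt$, where $J_t$ is a conormal mollifier whose kernel is nonnegative and has nonnegative Fourier transform. Positivity makes both $K$ and the operator it induces on the boundary exactly invertible, so there are no smoothing remainders. The support property, the trace and the normal commutator are read off from the definition. Apart from the standard pseudo-differential calculus, we need only one elementary integral estimate, Lemma \ref{scale}.

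The ingredients of $K$ have precedents. Mollifiers that act by dilation in $x_1$ are used by Rauch \cite{Rauch} and by Nishitani and Takayama \cite{NT}. Their commutation rule with $\partial_1$ is familiar from the totally characteristic calculus \cite[Section 18.3]{Hormander}. Symbols given by an integral over scales occur for the Bogovski\u{\i} and Poincar\'e operators, and the upper bound in Lemma \ref{scale} is a version with parameter of a computation of Costabel and McIntosh \cite[Section 3.3]{CM}.

Sections \ref{fs} and \ref{tt} fix the spaces and the calculus. Theorem \ref{main} is proved in Section \ref{pf}, and Lemma \ref{scale} in Appendix \ref{app}.

\section{Function spaces}\label{fs}

Let $\lambda=\lambda(\xi,\gamma)=(\gamma^2+|\xi|^2)^{1/2}$. For $\mu\in\R$, the space $H^\mu_\gamma(\R^\nu)$ carries the norm $(2\pi)^{-\nu/2}\|\lambda^\mu\widehat w\|_{L^2}$, where $\widehat w(\xi)=\int e^{-ix\cdot\xi}w(x)\,dx$. As in \cite{NT,MST}, we use the unitary map from $L^2(\R^n_+)$ onto $L^2(\R^n)$ given by
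\[
u^\sharp(x):=e^{x_1/2}u(e^{x_1},x'),
\]
and define $\|u\|_\mu:=\|u^\sharp\|_{H^\mu_\gamma(\R^n)}$. The map $\sharp$ sends $C^\infty_{(0)}(\R^n_+)$ into the Schwartz space $\cS(\R^n)$. It turns the conormal derivatives $Z_1=x_1\partial_1$ and $Z_j=\partial_j$ $(j\ge2)$ into $\partial_1-\frac12$ and $\partial_j$. Hence, for integers $\mu\ge0$, the norm $\|u\|_\mu$ is equivalent to $\sum_{|\alpha|\le\mu}\gamma^{\mu-|\alpha|}\|Z^\alpha u\|_{L^2}$, uniformly in $\gamma$.

\section{Preliminaries and technical tools}\label{tt}

\subsection{Conormal and boundary operators}
The class $\Gamma^m$ consists of the scalar or matrix functions $a(x,\xi,\gamma)$ on $\R^\nu\times\R^\nu\times[1,\infty)$ that are measurable, smooth in $(x,\xi)$, and satisfy
\[
|\partial_\xi^\alpha\partial_x^{\alpha'}a(x,\xi,\gamma)|\le C_{\alpha,\alpha'}\lambda^{m-|\alpha|}\qquad\text{for all }\alpha,\alpha'.
\]
The best constants are the seminorms of $a$. The associated operator on $\cS(\R^\nu)$ is
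\[
a(x,D,\gamma)w=(2\pi)^{-\nu}\int e^{ix\cdot\xi}a(x,\xi,\gamma)\widehat w(\xi)\,d\xi .
\]
For $\nu=n-1$ we denote the set of these operators by $\Psi^m_\partial$. For $\nu=n$ we denote by $\Psi^m$ the set of \emph{conormal operators} $\sharp^{-1}\circ a(x,D,\gamma)\circ\sharp$. These act on the space $\{u:u^\sharp\in\cS(\R^n)\}$, which contains $C^\infty_{(0)}(\R^n_+)$.

Multiplication by $h\in C^\infty_{(0)}(\R^n_+)$ belongs to $\Psi^0$, with symbol $h(e^{x_1},x')$. The operators $\gamma$ and $Z_j$ belong to $\Psi^1$, and $b_\gamma,\cM^s_\gamma\in\Psi^1_\partial$. Scalar operators act componentwise on vectors.

The only result we quote is the standard calculus with a parameter \cite{CP}, \cite[Appendix C]{BGS}. It passes from $\R^n$ to $\Psi^m$ by conjugation with $\sharp$.

\begin{proposition}\label{calc}
Let $P_1\in\Psi^{m_1}$ and $P_2\in\Psi^{m_2}$. Then $P_1P_2\in\Psi^{m_1+m_2}$, and $[P_1,P_2]\in\Psi^{m_1+m_2-1}$ if one of the two operators is scalar. For each $\mu\in\R$ we have $\|P_1u\|_\mu\le C\|u\|_{\mu+m_1}$, with $C$ independent of $\gamma$. The constant $C$, and each seminorm of the product or commutator, is bounded in terms of finitely many seminorms of the given symbols. The same statements hold for $\Psi^m_\partial$ and the norms $|\cdot|_\mu$.
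\end{proposition}

\subsection{Symbols defined by an integral over scales}

\begin{lemma}\label{scale}
Let $m>0$, and let $(f_t)_{0<t\le1}$ be a bounded family in $\cS(\R^\nu)$ depending continuously on $t$. Then
\[
a(\xi,\gamma):=\int_0^{1/\gamma}f_t(t\xi)\,t^{m-1}\,dt\in\Gamma^{-m}.
\]
If moreover $f_t\ge0$ and $\inf_tf_t(0)>0$, then $a>0$ and $1/a\in\Gamma^m$.
\end{lemma}

The proof is in Appendix \ref{app}.

\section{Proof of Theorem \ref{main}}\label{pf}

\subsection{The strategy of the proof}
We construct an operator $K$ of order $-1$ and its boundary counterpart $K_0$. We then show that $(Ku,K_0\psi)$ solves a problem of the form \eqref{bvp} with different perturbations, and apply the hypothesis to that problem.

\subsection{The averaged mollifier and its boundary operator}
Take an even $\theta_0\in C^\infty_0(\R)$ with $\theta_0\ge0$ and $\int\theta_0=1$, and let $\theta=\theta_0*\theta_0$. Then $\theta\ge0$, $\widehat\theta=\widehat\theta_0^{\,2}\ge0$ and $\widehat\theta(0)=1$. Put
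\[
\omega(y')=\theta(y_2)\cdots\theta(y_n),\qquad \phi(y)=\theta(y_1)\,\omega(y').
\]
We choose the support of $\theta_0$ so small that $\phi$ is supported in the unit ball. For $z\in\R^n$ let $\tau_zu(x)=e^{-z_1/2}u(e^{-z_1}x_1,x'-z')$. Direct substitution and the chain rule give
\begin{equation}\label{tau}
(\tau_zu)^\sharp=u^\sharp(\cdot-z),\qquad \partial_1\tau_z=e^{-z_1}\tau_z\partial_1 .
\end{equation}
Define
\begin{align}
Ku&:=\int_0^{1/\gamma}\!\!\int_{\R^n}\phi(y)\,\tau_{ty}u\;dy\,dt,\label{K}\\
K_0\psi&:=\int_0^{1/\gamma}c(t)\int_{\R^{n-1}}\omega(y')\,\psi(\cdot-ty')\,dy'\,dt,\label{K0}
\end{align}
where $c(t):=\int\theta(y_1)e^{-ty_1/2}\,dy_1$. For $t\le 1$ we have $e^{-1/2}\le c(t)\le e^{1/2}$. Since the domains of integration are bounded, $K$ preserves $C^\infty_{(0)}(\R^n_+)$ and $K_0$ preserves $C^\infty_0(\R^{n-1})$.

\begin{proposition}\label{prop}
The scalar operators $K$ and $K_0$ have the following properties.
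\begin{itemize}
\item[(i)] They are invertible, with $K\in\Psi^{-1}$, $K^{-1}\in\Psi^1$, $K_0\in\Psi^{-1}_\partial$ and $K_0^{-1}\in\Psi^1_\partial$.
\item[(ii)] There is a scalar $E\in\Psi^{-2}$ such that, for all $u\in C^\infty_{(0)}(\R^n_+)$,
\[
\partial_1Ku=(K+E)\partial_1u,\qquad (Ku)|_{x_1=0}=K_0(u|_{x_1=0}).
\]
\item[(iii)] If $(u,\psi)$ is $\delta_0$-admissible and $\gamma>(1-\delta_0)^{-1}$, then $(Ku,K_0\psi)$ is $1$-admissible.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By the first identity in \eqref{tau}, the symbol of $K$ is $\int_0^{1/\gamma}\widehat\phi(t\xi)\,dt$. The symbol of $K_0$ is $\int_0^{1/\gamma}c(t)\widehat\omega(t\xi')\,dt$. Both parts of Lemma \ref{scale} apply to each of them, with $m=1$. As the symbols do not depend on $x$, their reciprocals are the symbols of the exact inverses.

(ii) By the second identity in \eqref{tau}, the first formula holds with
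\[
E=\int_0^{1/\gamma}\!\!\int_{\R^n}\phi_t(y)\,\tau_{ty}\;dy\;t\,dt,\qquad \phi_t(y)=\frac{e^{-ty_1}-1}{t}\,\phi(y).
\]
The family $(\phi_t)_{0<t\le1}$ is bounded in $\cS(\R^n)$. So the symbol $\int_0^{1/\gamma}\widehat\phi_t(t\xi)\,t\,dt$ of $E$ is in $\Gamma^{-2}$, by Lemma \ref{scale} with $m=2$. For the second formula, set $x_1=0$ in \eqref{K}.

(iii) In \eqref{K} and \eqref{K0} only translations of length at most $1/\gamma$ occur. Thus $Ku$ is supported where $x_1\le\delta_0e^{1/\gamma}$ and $|x'|\le\delta_0+1/\gamma$, and $K_0\psi$ is supported where $|x'|\le\delta_0+1/\gamma$. Finally, $\delta_0+1/\gamma<1$ and $\delta_0e^{1/\gamma}<\delta_0e^{1-\delta_0}\le1$.
\end{proof}

\subsection{The regularized problem}
Let $(u,\psi)$ be $\delta_0$-admissible, with data $F,g$ given by \eqref{bvp}, and let $\gamma>(1-\delta_0)^{-1}$. Set
\[
v:=Ku,\qquad\varphi:=K_0\psi .
\]
The orders of all operators below are obtained from Propositions \ref{calc} and \ref{prop}.

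\subsubsection{The interior equation}
By \eqref{char}, $x_1^{-1}(A_1-A)\in C^\infty_{(0)}(\R^n_+)$. Therefore
\[
\cL_\gamma+\rho_\sharp=A\partial_1+T,\qquad
T:=\gamma I_N+\frac{A_1-A}{x_1}Z_1+\sum_{j=2}^nA_jZ_j+B+\rho_\sharp\in\Psi^1 .
\]
Proposition \ref{prop}(ii) gives
\begin{equation}\label{comm}
(\cL_\gamma+\rho_\sharp)v=KF+Q\,\partial_1u+[T,K]u,\qquad Q:=[A,K]+AE\in\Psi^{-2}.
\end{equation}
Let $\Pi=\diag(I_r,0)$. Since $A=A\Pi$ and $K,E$ are scalar, $Q=Q\Pi$. Fix $\zeta\in C^\infty_{(0)}(\R^n_+)$, with compact support in $\BB^+$ and equal to $1$ on $\BB^+_{\delta_0}$, and put
\[
R:=\diag\big(\zeta\,(A_1^{I,I})^{-1},0\big)\in C^\infty_{(0)}(\R^n_+).
\]
Then $RA=\Pi$ on the support of $u$, so $\Pi\partial_1u=RA\partial_1u=R(F-Tu)$. Substituting this in \eqref{comm}, we find
\begin{equation}\label{interior}
(\cL_\gamma+\rho_\sharp)v=\widetilde F+Su,
\end{equation}
where
\[
\widetilde F:=(K+QR)F,\qquad K+QR\in\Psi^{-1},\qquad S:=[T,K]-QRT\in\Psi^{-1}.
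\]
Because $u=K^{-1}v$, this is equivalent to
\begin{equation}\label{interior2}
(\cL_\gamma+\widetilde\rho\,)v=\widetilde F,\qquad \widetilde\rho:=\rho_\sharp-SK^{-1}\in\Psi^0 .
\end{equation}

\subsubsection{The boundary condition}
Apply $K_0$ to \eqref{bvp2}. Using $\psi=K_0^{-1}\varphi$ and $u|_{x_1=0}=K_0^{-1}(v|_{x_1=0})$, we obtain
\begin{equation}\label{boundary}
(b_\gamma+\widetilde b\,)\varphi+(\cM^s_\gamma+\widetilde\ell\,)v^{I,s}+M^Iv^I=\widetilde g,\qquad \widetilde g:=K_0g+[M^I,K_0]u^I,
\end{equation}
where
\[
\widetilde b:=b_\sharp+[K_0,b_\gamma+b_\sharp]K_0^{-1}\in\Psi^0_\partial,\qquad
\widetilde\ell:=\ell_\sharp+[K_0,\cM^s_\gamma+\ell_\sharp]K_0^{-1}\in\Psi^0_\partial .
\]
The symbols of $\widetilde\rho,\widetilde b,\widetilde\ell$ are defined for all $\gamma\ge1$ and do not depend on $(u,\psi)$. Each of their seminorms is bounded in terms of $\delta_0$, the coefficients, and finitely many seminorms of $\rho_\sharp,b_\sharp,\ell_\sharp$. From now on $C$ denotes constants that depend only on such quantities, and not on $\gamma$.

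\subsection{Proof of estimates \eqref{L1} and \eqref{L2}}
The pair $(v,\varphi)$ is $1$-admissible by Proposition \ref{prop}(iii). Since $K^{-1}$ and $K_0^{-1}$ have order $1$, and $[M^I,K_0]$ has order $-2$,
\begin{equation}\label{bounds}
\cN_0(u,\psi)\le C\,\cN_1(v,\varphi),\qquad |\widetilde g|_{3/2}\le C\big(|g|_{1/2}+|u^I|_{-1/2}\big).
\end{equation}

Assume $(H)_1$, and apply it to \eqref{interior2}, \eqref{boundary}, with the perturbations $\widetilde\rho,\widetilde b,\widetilde\ell$. We have $\|\widetilde F\|_2\le C\|F\|_1$. So \eqref{H1} and \eqref{bounds} give, for $\gamma\ge C$,
\[
\cN_0(u,\psi)\le C\Big(\frac1{\gamma^3}\|F\|_1^2+\frac1\gamma|g|_{1/2}^2\Big)+\frac C\gamma|u^I|^2_{-1/2}.
\]

Assume instead $(H)_2$ and $\rho_\sharp=0$, and apply it to \eqref{interior}, \eqref{boundary}, with the perturbations $\widetilde b,\widetilde\ell$. We have $\|\widetilde F+Su\|_1\le C(\|F\|_0+\|u\|_0)$. So \eqref{H2} and \eqref{bounds} give, for $\gamma\ge C$,
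\[
\cN_0(u,\psi)\le \frac C\gamma\Big(\|F\|_0^2+|g|_{1/2}^2\Big)+\frac C\gamma\Big(\|u\|_0^2+|u^I|^2_{-1/2}\Big).
\]

In each case the last term is at most $C\gamma^{-2}\cN_0(u,\psi)$, and the left side absorbs it once $\gamma^2\ge2C$. This proves \eqref{L1} and \eqref{L2}, with the stated dependence of the constants. \qed

\begin{remark}
Let $\sigma>0$ and replace $dt$ by $t^{\sigma-1}dt$ in \eqref{K} and \eqref{K0}. By Lemma \ref{scale}, the operators $K$, $K_0$ and $S$ then have order $-\sigma$, the inverses of $K$ and $K_0$ have order $\sigma$, and $E$, $Q$ and $[M^I,K_0]$ have order $-\sigma-1$. The same proof shows that \eqref{H1}, respectively \eqref{H2}, holds for $\delta_0$-admissible pairs with every Sobolev index lowered by $\sigma$, the constants now depending also on $\sigma$. Theorem \ref{main} is the case $\sigma=1$.
\end{remark}

\appendix
\section{Proof of Lemma \ref{scale}}\label{app}

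For $0<t\le1/\gamma$ we have $1+t\lambda\le2(1+t|\xi|)$. The rapid decay of $\partial^\alpha f_t$, which is uniform in $t$, therefore gives
\[
|\partial_\xi^\alpha a|\le\int_0^{1/\gamma}|(\partial^\alpha f_t)(t\xi)|\,t^{m+|\alpha|-1}\,dt
\le C_\alpha\int_0^\infty\frac{t^{m+|\alpha|-1}\,dt}{(1+t\lambda)^{m+|\alpha|+1}}=C'_\alpha\lambda^{-m-|\alpha|}.
\]
Thus $a\in\Gamma^{-m}$.

Suppose now that $f_t\ge0$ and $\inf_tf_t(0)>0$. The gradients of the $f_t$ are uniformly bounded, so there is $\varepsilon\in(0,1]$ such that $f_t(\eta)\ge\varepsilon$ for all $t$ and all $|\eta|\le\varepsilon$. If $t\le\varepsilon/\lambda$, then $t\le1/\gamma$ and $|t\xi|\le\varepsilon$. Hence
\[
a\ge\varepsilon\int_0^{\varepsilon/\lambda}t^{m-1}\,dt=\frac{\varepsilon^{m+1}}m\,\lambda^{-m}.
\]
Finally, $\partial_\xi^\alpha(1/a)$ is a linear combination of terms $a^{-1}\prod_i(\partial_\xi^{\alpha_i}a/a)$ with $\sum_i\alpha_i=\alpha$. Each such term is $O(\lambda^{m-|\alpha|})$, so $1/a\in\Gamma^m$. \qed

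\begin{thebibliography}{99}

\bibitem{BGS} S.~Benzoni-Gavage and D.~Serre, \emph{Multidimensional Hyperbolic Partial Differential Equations}, Oxford University Press, 2007.

\bibitem{CP} J.~Chazarain and A.~Piriou, \emph{Introduction to the Theory of Linear Partial Differential Equations}, North-Holland, 1982.

\bibitem{CM} M.~Costabel and A.~McIntosh, On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains, \emph{Math. Z.} 265 (2010), 297--320; arXiv:0808.2614.

\bibitem{Coulombel} J.-F.~Coulombel, Well-posedness of hyperbolic initial boundary value problems, \emph{J. Math. Pures Appl.} 84 (2005), 786--818.

\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{Kreiss} H.-O.~Kreiss, Initial boundary value problems for hyperbolic systems, \emph{Comm. Pure Appl. Math.} 23 (1970), 277--298.

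\bibitem{Majda} A.~Majda, The stability of multidimensional shock fronts, \emph{Mem. Amer. Math. Soc.} 41 (1983), no.~275.

\bibitem{MS} A.~Morando and P.~Secchi, Regularity of weakly well-posed characteristic boundary value problems, \emph{Int. J. Differ. Equ.} (2010), Article ID 524736.

\bibitem{MST} A.~Morando, P.~Secchi and P.~Trebeschi, Characteristic boundary value problems: estimates from $H^1$ to $L^2$, arXiv:1309.6448. Published as: On a priori energy estimates for characteristic boundary value problems, \emph{J. Fourier Anal. Appl.} 20 (2014), 816--864.

\bibitem{NT} T.~Nishitani and M.~Takayama, Regularity of solutions to non-uniformly characteristic boundary value problems for symmetric systems, \emph{Comm. Partial Differential Equations} 25 (2000), 987--1018.

\bibitem{Rauch} J.~Rauch, Symmetric positive systems with boundary characteristic of constant multiplicity, \emph{Trans. Amer. Math. Soc.} 291 (1985), 167--187.

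\bibitem{Sakamoto} R.~Sakamoto, Mixed problems for hyperbolic equations I, II, \emph{J. Math. Kyoto Univ.} 10 (1970), 349--373, 403--417.

\bibitem{ST} P.~Secchi and Y.~Trakhinin, Well-posedness of the linearized plasma-vacuum interface problem, \emph{Interfaces Free Bound.} 15 (2013), 323--357.

\bibitem{Trakhinin} Y.~Trakhinin, Existence of compressible current-vortex sheets: variable coefficients linear analysis, \emph{Arch. Ration. Mech. Anal.} 177 (2005), 331--366.

\end{thebibliography}

\end{document}
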